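\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\IR}{\mathbb{IR}}
\newcommand{\DR}{\mathbb{DR}}
\newcommand{\Dom}{\mathbb{D}}
\newcommand{\Ball}{\mathfrak{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lop}{\mathsf{L}}
\newcommand{\Yop}{\mathsf{Y}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ei}[1]{#1^{\mathbf{i}}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\integ}{int}
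\DeclareMathOperator{\pair}{pair}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{Completeness of Automatic Differentiation\\ for Functionals in Dual PCF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dual PCF, introduced by Di Gianantonio, Edalat and Gutin, differentiates functionals by evaluating them on interval dual numbers. Its correctness theorem is one-sided: the computed interval contains the directional derivative, but it may be much larger, or unbounded. We prove a converse. A functional of finitely many real numbers and continuous functions has a program that computes its directional derivative exactly, at every point and in every direction, if and only if the functional and its derivative are computable and the functional has polynomial growth. More generally, for such a functional every computable enclosure of the derivative is matched or improved by some program. No smoothness or Lipschitz hypothesis is needed, and the language is not extended. The growth condition disappears if a constant for the reciprocal is added. We also settle the conjecture that all computable functionals are definable in Dual PCF. It is true at real types. It is false at dual types for the terms that may be differentiated, and we characterise the functionals which these terms define.
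\end{abstract}

\section{Introduction}

In this paper, we determine which functionals can be differentiated exactly by forward-mode automatic differentiation on interval dual numbers. Our setting is Dual PCF~\cite{DEG}, a higher-order language for exact real computation with recursion, integration, supremum and a derivative operator $\Lop$. The main result of~\cite{DEG} is the soundness of this operator. Applied to a program for $F$, it returns an interval containing $LF(g,v)$, the interval form of Clarke's derivative of $F$ at $g$ in the direction $v$.

Soundness does not say how informative the answer is. The program $\max(0,x)-\max(0,-x)$ computes the identity, yet its derivative at $0$ evaluates to $[0,2]$. Recursive programs often return the whole real line, and the remedy suggested in~\cite[Section 4.2]{DEG} is to add a new type to the language. The general definability result of that paper concerns linear functionals. The definability of all computable functionals is left there as a conjecture.

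We show that this loss of precision is a defect of particular programs and not of the language. Let $F$ be a real-valued map on a finite product of copies of $\R$ and of spaces $C(\R^d)$ with the compact-open topology. By a program we mean a term of dual type to which $\Lop$ may be applied.
\begin{enumerate}[label=(\roman*)]
\item $F$ has a program if and only if it is computable and polynomially bounded. In that case, for every computable enclosure $G$ of $LF$, some program for $F$ returns a derivative lying between $G$ and $LF$. In particular, $F$ has an exact program precisely when $LF$ is also computable (Theorem~\ref{main} and Corollary~\ref{char}).
\item With a constant for the reciprocal, the same is true with no growth condition.
\item At real types, every computable functional is definable in Dual PCF as it stands (Theorem~\ref{conj}).
\end{enumerate}

The idea is easiest to see for a Lipschitz map on a ball in $\R^n$. We write
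\[
F(x)=\max_t\,\min_p\,\bigl(F(t)+p\cdot(x-t)+\psi(t,p)-\|x-t\|^2\bigr),
\]
where $\psi\ge 0$ is small and vanishes exactly when $G$ allows the slope $p$ at $t$. The dual variable $x$ occurs only in a quadratic polynomial. Everything else is of real type, where recursion does no harm. The only optimal $t$ is $x$, and the optimal $p$ are the slopes allowed at $x$. These are the slopes that automatic differentiation returns.

For functionals there is a further obstacle: $t$ ranges over a ball that is not compact, while the supremum of Dual PCF ranges over $[0,1]$. We let $t$ range over a compact family of interval-valued functions. Those of positive width are then excluded by a penalty that involves the modulus of continuity of the argument and has derivative zero at the optimum.

\subsection{Related works}

The closest earlier result is that of Di Gianantonio and Edalat~\cite{DE13}. They define every computable Lipschitz function of one real variable together with its derivative, in a language with min, max and weighted average as primitives. Their theorem does not cover several variables or functionals. The calculus of Sherman, Michel and Carbin~\cite{SMC} computes enclosures of Clarke derivatives at higher types. Bolte and Pauwels~\cite{BP} describe the output of nonsmooth automatic differentiation by conservative fields, which can be larger than the Clarke subgradient. We know of no earlier completeness theorem for the differentiation of functionals.

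For values alone, Edalat and Escard\'o~\cite{EE} proved that Real PCF with a maximisation operator is universal. Normann~\cite{Nor} proved that the computable total functionals of type $(\R\to\R)\to\R$ are definable in Real PCF relative to any total maximisation functional. Real PCF has a parallel conditional, which Dual PCF lacks.

Representations of Lipschitz maps as a max-min of affine maps are classical; see Evans~\cite{Evans}. The derivation from Lebourg's mean value theorem in Banach spaces can be found in Guillen and Schwab~\cite[Theorem 2.6]{GS}. In that formula all slopes are optimal at $t=x$, and $t$ ranges over the whole domain. The control of the optimal slopes and the compactification of the range of $t$ are our additions. From~\cite{DEG} we take the logical relation used in Proposition~\ref{sound} and the use of quantile functions to express linear functionals. The recursion in Lemma~\ref{values} is in the spirit of~\cite{DE13}.

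Section~\ref{s-func} fixes the notions of computability and derivative. Section~\ref{s-nec} establishes the necessary conditions. Section~\ref{s-tools} builds some auxiliary terms, and Section~\ref{s-core} uses them to treat a Lipschitz functional on a ball. Section~\ref{s-main} proves completeness, and Section~\ref{s-conj} deals with the definability conjecture.

\subsection{Dual PCF preliminaries}

We recall, in explicit form, the part of the denotational semantics of~\cite{DEG} that we use. The domain $\IR$ consists of the non-empty compact intervals and $\bot=\R$, ordered by reverse inclusion. Thus $\sqcap$ is the convex hull. Real numbers are identified with singletons. An element of $\DR=\IR\times\IR$ is written $x=\St x+\eps\In x$, and $x^-,x^+$ denote the endpoints of $\St x$.

The ground types $o,\nu,\pi,\delta$ denote the flat booleans, the flat naturals, $\IR$ and $\DR$. Function types denote the domains of Scott continuous maps, and $\Dom_\sigma$ is the domain of type $\sigma$. The language has the constants of PCF, with least fixed points $\Yop$ at all types, a sign test on $\pi$, and casts $\nu\to\pi\to\delta$. The cast to $\delta$ sends $I$ to $I+\eps0$. The following constants act on $\delta$, and each has a version on $\pi$ that ignores infinitesimal parts.
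\begin{itemize}
\item The operations $+,-,*$ and division by a natural number are given by interval arithmetic with $\eps^2=0$. An interval operation with an operand $\bot$ returns $\bot$.
\item The binary $\max$ is the case $n=2$ of the following operation on $x_1,\dots,x_n$. If some $\St x_i$ is $\bot$, the result is $\bot+\eps\bigsqcap_i\In x_i$. Otherwise, with $a=\max_i x_i^-$, it is $[a,\max_i x_i^+]+\eps\bigsqcap\{\In x_i: x_i^+\ge a\}$. The constant $\min$ is symmetric.
\item $\St\pr x$ is the image of $\St x$ under the projection onto $[-1,1]$, so $\St\pr\bot=[-1,1]$. The part $\In\pr x$ is $\In x$ if $\St x\subseteq(-1,1)$, it is $0$ if $\St x$ misses $[-1,1]$, and it is $\In x\sqcap0$ otherwise.
\item The constants $\integ,\sup:(\pi\to\delta)\to\delta$ are the lubs of $\integ_kf=2^{-k}\sum_If(I)$ and $\sup_kf=\max_If(I)$, where $I$ ranges over the $2^k$ dyadic subintervals of $[0,1]$ of length $2^{-k}$.
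\end{itemize}
If $\St f(x)\neq\bot$ for all real $x\in[0,1]$, then compactness gives
\begin{equation}\label{sup}
\sup f=\Bigl[a,\ \max_x f(x)^+\Bigr]+\eps\bigsqcap\{\In f(x): f(x)^+\ge a\},\qquad a=\sup_x f(x)^-,
\end{equation}
with $x$ ranging over the reals in $[0,1]$. If both parts of $f(x)$ are real for all such $x$, then $\integ f$ is the pair of their Riemann integrals.

Finally, $\sem{\Lop\,e\,\vec f\,\vec h}=\In\sem{e}(\sem{\vec f}+\eps\sem{\vec h})$, where $\Lop$ may not occur in $e,\vec f,\vec h$. It is the only constant that turns a dual value into a value of another ground type.

We also consider the extension of the language by a constant $\inv:\delta\to\delta$. It sends $I+\eps J$ to $1/I-\eps J/(I\cdot I)$ if $0\notin I$, and to $\bot+\eps\bot$ otherwise. We use $\inv$ only where we say so.

We omit casts, and we often identify a term with its denotation. We write $|x|$ for $\max(x,-x)$ and $\inf f$ for $-\sup(-f)$. A supremum over a cube is an iterated $\sup$.

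\section{Computable functionals and their directional derivatives}\label{s-func}

Throughout, $X=C(\R^{d_1})\times\dots\times C(\R^{d_m})$, where $C(\R^0)=\R$. Distances in $\R^d$ are taken in the maximum norm. For $g\in X$ and $R\ge0$, let $\|g\|_R$ be the largest value of $|g_i(x)|$ over all $i$ and all $x\in[-R,R]^{d_i}$. The compact-open topology has the basis
\[
B(a,N,\rho)=\{g:\|g-a\|_N<\rho\},
\]
where $a$ is a tuple of rational polynomials, $N\ge1$ is an integer and $\rho>0$ is rational.

A map $\Phi:X\to\IR$ is \emph{computable} if there is a computably enumerable (c.e.) set $W$ of pairs $(B,I)$, with $B$ basic and $I$ a compact rational interval, such that
\[
\Phi(g)=\bigcap\{I:(B,I)\in W,\ g\in B\}.
\]
The empty intersection is $\bot$. On $X\times X$ we use triples $(B,B',I)$. For real-valued maps this is the usual notion of computable analysis~\cite{Wei}. We call $F:X\to\R$ \emph{polynomially bounded} if $|F(g)|\le K(1+\|g\|_N)^N$ for all $g$ and some integers $K,N\ge1$.

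Following~\cite{DEG}, the \emph{directional derivative} $LF(g,v)$ is the interval whose endpoints are the lower and upper limits of
\[
\frac{F(y+rz)-F(y)}{r}\qquad\text{as } y\to g,\ z\to v,\ r\to0^+.
\]
It is $\bot$ if either limit is infinite.

We use the following facts from~\cite[Proposition 2.1.2 and Theorem 2.3.7]{Clarke}. Let $f$ be $1$-Lipschitz on an open convex subset of a Banach space $Y$. The Clarke subgradient
\[
\partial f(z)=\{p\in Y^*: p(v)\in Lf(z,v)\text{ for all }v\}
\]
is a non-empty subset of the closed unit ball of $Y^*$. By Lebourg's theorem, for any $t,g$ in the domain there are $z$ on the segment $[t,g]$ and $p\in\partial f(z)$ with $f(g)-f(t)=p(g-t)$.

\begin{lemma}\label{lip}
Let $F:X\to\R$ be continuous, and let $I$ be a compact interval of length $|I|$. Suppose that $LF(y,z)\subseteq I$ for all $y\in B=B(a,M,\rho)$ and $z\in B(b,M',\rho')$. If $N\ge M,M'$, then $|F(y)-F(y')|\le(|I|/\rho')\,\|y-y'\|_N$ for all $y,y'\in B$.
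\end{lemma}

\begin{proof}
Let $y\in B$ and $\|w\|_N<\rho'$, and put $y_r=y-rb$. Then
\[
F(y+rw)-F(y)=\bigl(F(y_r+r(b+w))-F(y_r)\bigr)-\bigl(F(y_r+rb)-F(y_r)\bigr).
\]
Hence $\limsup_{r\to0^+}|F(y+rw)-F(y)|/r\le|I|$. A continuous function with this bound on its right Dini derivatives is $|I|$-Lipschitz. As $B$ is convex, $|F(y')-F(y)|\le\lambda|I|$ whenever $y,y'\in B$ and $y'-y=\lambda w$ with $\lambda>0$. Any $\lambda>\|y-y'\|_N/\rho'$ can be used.
\end{proof}

Write $\pi^d\to\delta$ for the curried type with $d$ real arguments. This is the type of the functions passed to $\integ$ and $\sup$ when $d=1$, and it is $\delta$ when $d=0$. Let
\[
\tau_X=(\pi^{d_1}\to\delta)\to\dots\to(\pi^{d_m}\to\delta)\to\delta .
\]
A list $\hat g$ of arguments for this type \emph{represents} $(g,v)\in X\times X$ if $\hat g_i(x)=g_i(x)+\eps v_i(x)$ for all real points $x$. The canonical representative $\langle g,v\rangle$ sends a compact box $I$ to $g_i[I]+\eps v_i[I]$, and sends any other argument to $\bot+\eps\bot$.

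\begin{definition}
A \emph{program} for $F:X\to\R$ is a closed term $e:\tau_X$, not containing $\Lop$, such that $\St\sem{e}\langle g,v\rangle=F(g)$ for all $g,v$. Its \emph{computed derivative} is $\ei{e}(g,v)=\In\sem{e}\langle g,v\rangle$. The program is \emph{exact} if $\ei{e}=LF$.
\end{definition}

The programs that we construct take the same value on all representatives of $(g,v)$. For them, $\Lop\,e\,\vec f\,\vec h$ denotes $\ei{e}(g,v)$ whenever the terms $\vec f,\vec h$ agree with $g,v$ at real points.

\section{Soundness and growth of definable functionals}\label{s-nec}

Both results of this section use the basic lemma of logical relations~\cite{Mit}: a logical relation that holds of the constants holds of every closed term. We include a proof of soundness because it depends on the choice of types; see Remark~\ref{types}.

\begin{proposition}\label{sound}
If $e$ is a program for $F$, possibly containing $\inv$, then $F$ and $\ei{e}$ are computable and $\ei{e}\sqsubseteq LF$.
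\end{proposition}

\begin{proof}
All constants denote computable elements of effectively given domains, and hence so do all terms~\cite{Smyth}. The map $(g,v)\mapsto\langle g,v\rangle$ is computable. This gives the first claim.

Fix $r>0$ and define a ternary logical relation. At $o,\nu,\pi$ it is equality. At $\delta$ it holds of $(x_1,x_2,x_3)$ when $\St x_3\sqsubseteq\St x_1\sqcap\St x_2$ and there are witnesses $a_1\in\St x_1$, $a_2\in\St x_2$ with $(a_2-a_1)/r\in\In x_3$.

Each first-order operation on $\delta$ preserves the relation, the new witnesses being obtained by applying the real operation to the old ones. For $*$ and $\inv$ we use
\[
a_2b_2-a_1b_1=a_2(b_2-b_1)+b_1(a_2-a_1),\qquad \frac1{a_2}-\frac1{a_1}=-\frac{a_2-a_1}{a_1a_2}.
\]
(If $0\in\St x_3$, then $\inv x_3$ is bottom and there is nothing to prove.) For an $n$-ary maximum, the increment of the result lies between the increments of a coordinate that is largest among the first witnesses and of one that is largest among the second. Both coordinates contribute to the infinitesimal part of the third result. For $\pr$, the increment of the result lies between $0$ and $a_2-a_1$. It equals $a_2-a_1$ if $\St x_3\subseteq(-1,1)$, and it is $0$ if $\St x_3$ misses $[-1,1]$. The linear operations, the casts, the conditional and the constants not involving $\delta$ are immediate. The relation holds of bottom elements, and by compactness it is closed under lubs of chains. So it also holds of $\Yop$, $\integ$ and $\sup$, and therefore of $\sem{e}$.

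Fix $(g,v)$. For $N\in\N$ and $\eta>0$, let $d_{N,\eta}$ send a box $I\subseteq(-N,N)^{d_i}$ to
\[
(g_i[I]+[-\eta,\eta])+\eps(v_i[I]+[-\eta,\eta]),
\]
and send any other argument to bottom. These elements form a directed set with lub $\langle g,v\rangle$. For $(y,z,r)$ close enough to $(g,v,0)$, each of $\|y-g\|_N$, $\|y+rz-g\|_N$ and $\|z-v\|_N$ is at most $\eta$. Then $\langle y,z\rangle$, $\langle y+rz,z\rangle$ and $d_{N,\eta}$ are related, so
\[
\frac{F(y+rz)-F(y)}r\in\In\sem{e}(d_{N,\eta}).
\]
Thus $\In\sem{e}(d_{N,\eta})\sqsubseteq LF(g,v)$. Taking the lub over $N$ and $\eta$ completes the proof.
\end{proof}

\begin{remark}\label{types}
The soundness corollary of~\cite[Section 7]{DEG} also allows arguments of type $\delta\to\delta$, and there it cannot be read literally. The term $\lambda f.\,f(f\,0)$ has standard part $F(g)=g(g(0))$. At the constant function $0$, in the constant direction $1$, the operator $\Lop$ returns $1$. However, $y_r(x)=\min(\sqrt r,|x|/\sqrt r)$ tends uniformly to $0$, and $(F(y_r+r)-F(y_r))/r=r^{-1/2}+1$. So $LF(0,1)=\bot$. For this reason we differentiate at the types $\tau_X$. Arguments of type $\delta\to\delta$ return in Section~\ref{s-conj}.
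\end{remark}

Let $\mathcal P$ be a class of maps $X\to[0,\infty)$ that contains the natural constants and is closed under sums and products. We define when a family $\varphi:X\to\Dom_\sigma$ is \emph{tame}. At $o,\nu,\pi$ this means that $\varphi$ is constant. At $\delta$ it means that either $\St\varphi(0)=\bot$, or there is $P\in\mathcal P$ with $\St\varphi(g)\subseteq[-P(g),P(g)]$ for all $g$. At function types it means that pointwise application to a tame family gives a tame family.

\begin{lemma}\label{tame}
Let $e$ be a closed term without $\Lop$, and let $\varphi_1,\dots,\varphi_m$ be tame. If $\St\sem{e}(\varphi_1(g))\cdots(\varphi_m(g))=F(g)$ for all $g$, then $|F|\le P$ for some $P\in\mathcal P$.
\end{lemma}

\begin{proof}
Obtain $e_k$ from $e$ by replacing $\Yop,\integ,\sup$ with $\lambda f.f^k(\bot),\integ_k,\sup_k$. Then $\sem{e}=\bigsqcup_k\sem{e_k}$.

Every constant of $e_k$, regarded as a constant family, is tame. Indeed, the arithmetic operations and the finite maxima and minima are strict in the standard part of each dual argument, and they respect bounds from $\mathcal P$. The standard part of $\pr$ is always bounded by $1$. A cast to $\delta$ receives a constant family, and a conditional takes the same branch for all $g$. Bottom is tame at every type. The remaining constants do not involve $\delta$.

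Hence $g\mapsto\sem{e_k}(\varphi_1(g))\cdots(\varphi_m(g))$ is tame. For some $k$ its standard part at $g=0$ is not $\bot$. That standard part is then bounded by some $P\in\mathcal P$ for all $g$, and it contains $F(g)$.
\end{proof}

\begin{proposition}\label{growth}
Every functional that has a program is polynomially bounded.
\end{proposition}

\begin{proof}
Let $\mathcal P$ consist of the polynomials with natural coefficients in the maps $\|\cdot\|_N$. The components of $g\mapsto\langle g,0\rangle$ are tame, since tame real arguments do not depend on $g$. Apply Lemma~\ref{tame}.
\end{proof}

\section{Some functions and functionals in Dual PCF}\label{s-tools}

We first define bounded maps with no regard for their derivatives.

\begin{lemma}\label{values}
Let $\Phi_n:X\to\IR$ be a uniformly computable sequence with $\Phi_n(g)\subseteq[-K_n,K_n]$, where $(K_n)$ is a computable sequence of positive integers.
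\begin{enumerate}[label=(\roman*)]
\item There is a term $e:\nu\to\tau_X$ without $\Lop$ such that $\St(e\,n\,\hat g)=\Phi_n(g)$ whenever $\St\hat g$ agrees with $g$ at real points.
\item The same holds with $\pi$ in place of $\delta$. In particular, a bounded computable map $[0,1]^m\to\IR$ agrees at real points with a term of type $\pi^m\to\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling we may assume $K_n=1$. Enumerate, uniformly in $n$, the triples $(B(a,N,\rho),I,k)$ with $k\in\N$ and $(B(a,N,\rho),I)$ in the c.e.\ set describing $\Phi_n$. Pad the enumeration with triples in which $I=[-1,1]$. For the $j$-th triple put $h_j(g)=k(\rho-\|g-a\|_N)$ and
\[
l_j=\max(-1,\min(I^-,h_j-1)),\qquad u_j=\min(1,\max(I^+,1-h_j)).
\]
Then $-1\le l_j\le\Phi_n^-\le\Phi_n^+\le u_j\le1$. Moreover $\sup_jl_j=\Phi_n^-$ and $\inf_ju_j=\Phi_n^+$.

The rational data are computed from $n$ and $j$ in PCF, and $\|g-a\|_N$ is computed with $\sup$ and $\max$. So $l_j(g)$ and $u_j(g)$ are the standard parts of terms in $n,j,\hat g$. Define by recursion
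\[
T\,j=\max\bigl(l_j,\ \min(u_j,\ \pr(T(j+1)))\bigr).
\]
After $k\ge1$ unfoldings, $T\,0$ has standard part $[\max_{j<k}l_j,\min_{j<k}u_j]$. Hence $\St(T\,0)=\Phi_n(g)$. The same term works at type $\pi$. A map on $[0,1]^m$ is first extended to $\R^m$ by composing it with the projection onto the cube.
\end{proof}

Next we parametrise two compact sets by $[0,1]$. We use Schoenberg's curve~\cite{Sch}, a computable surjection $\xi:[0,1]\to[0,1]^\N$. Explicitly,
\[
\xi_i(s)=\sum_{j\ge0}2^{-j-1}\chi(3^{\langle i,j\rangle}s),
\]
where $\langle i,j\rangle$ is a pairing function and $\chi$ is even, $2$-periodic, $0$ on $[0,\frac13]$, $1$ on $[\frac23,1]$ and affine in between.

For the rest of this section and in the next, $\Omega=[0,1]^d$, and $Y=C(\Omega)$ has the supremum norm and closed unit ball $\Ball$. A representative of $(g,v)\in Y\times Y$ is required to equal $g+\eps v$ on $\Omega$.

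\begin{lemma}\label{pair}
There is a surjection $u\mapsto p_u$ from $[0,1]$ onto the closed unit ball of $Y^*$ such that $p_u(g)$ is computable in $(u,g)$. There is also a term $\pair$ without $\Lop$ such that $\pair\,u\,\hat g=p_u(g)+\eps p_u(v)$ whenever $\hat g$ represents $(g,v)$.
\end{lemma}

\begin{proof}
Let $(\kappa,\kappa_0):[0,1]\to\Omega\times[-1,1]$ be a computable surjection, and put $\tilde g(y)=\kappa_0(y)g(\kappa(y))$. Consider the functionals $g\mapsto\int\tilde g\,d\mu$, for $\mu$ a probability measure on $[0,1]$. They form a convex weak*-compact subset of the unit ball that contains all point evaluations and their negatives. By the Hahn--Banach theorem, this subset is the whole ball.

Let $\mathcal G$ be the set of non-decreasing $2$-Lipschitz maps of $[0,1]$ onto itself, and let $\lambda$ be Lebesgue measure. For $\gamma\in\mathcal G$ we have $\gamma_*\lambda\ge\lambda/2$, so $2\gamma_*\lambda-\lambda$ is a probability measure. Every probability measure $\mu$ arises in this way, because the quantile function of $(\lambda+\mu)/2$ lies in $\mathcal G$.

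We define $\gamma_u\in\mathcal G$ on the dyadic rationals, starting from $\gamma_u(0)=0$ and $\gamma_u(1)=1$. Suppose it has values $y_0\le y_1\le y_0+2h$ at the ends of a dyadic interval of length $h$. The admissible values at the midpoint form the non-empty interval $[\max(y_0,y_1-h),\min(y_1,y_0+h)]$. We select one of them by using a fresh coordinate of $\xi(u)$ as an affine parameter. The resulting $\gamma_u(y)$ is computable in $(u,y)$, and $u\mapsto\gamma_u$ is onto $\mathcal G$. Put
\[
p_u(g)=\int_0^1\bigl(2\tilde g(\gamma_u(y))-\tilde g(y)\bigr)\,dy.
\]
By Lemma~\ref{values}(ii), the maps $\kappa,\kappa_0,\gamma$ are definable at type $\pi$. The displayed formula, written with $\integ$, is the required term.
\end{proof}

Let $\omega(g,r)$ be the largest value of $g(x)-g(x')$ over points $x,x'\in\Omega$ at distance at most $r$.

\begin{lemma}\label{bands}
There are $t_k(s),\bar t_k(s)\in\Ball$, computable in $k\in\N$ and $s\in[0,1]$, such that
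\[
t_k(s)\le t_{k+1}(s)\le\bar t_{k+1}(s)\le\bar t_k(s)
\]
and the following holds, where $w_k(s)=\|\bar t_k(s)-t_k(s)\|$. For every $g\in\Ball$ there is $s$ with $t_k(s)\le g\le\bar t_k(s)$ and $w_k(s)\le2\omega(g,2^{-k})$ for all $k$.
\end{lemma}

\begin{proof}
Use distinct coordinates of $\xi(s)$ to choose, for each $k$, a number $b_k\in[0,2]$ and values in $[-1,1]$ at the points of the grid of mesh $2^{-k}$ in $\Omega$. Let $a_k$ be the piecewise multilinear interpolant of these values. Starting from $t_{-1}=-1$ and $\bar t_{-1}=1$, let $t_k$ and $\bar t_k$ be the pointwise projections of $a_k-b_k$ and $a_k+b_k$ onto $[t_{k-1},\bar t_{k-1}]$.

Given $g$, choose $s$ so that $a_k$ interpolates $g$ and $b_k=\omega(g,2^{-k})$ for all $k$. Then $|a_k-g|\le b_k$. Projections are monotone and $1$-Lipschitz, so the claim follows by induction on $k$.
\end{proof}

\section{A max-min term for Lipschitz functionals}\label{s-core}

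Let $f$ be a computable $1$-Lipschitz map on $\{y\in Y:\|y\|<3/2\}$. Let $(y_j,\rho_j,z_j,I_j)_{j\in\N}$ be a computable sequence, with $y_j,z_j\in Y$, $\rho_j>0$ and $I_j$ a compact interval, such that
\begin{equation}\label{facts}
Lf(y,z_j)\subseteq I_j\quad\text{whenever } y\in\Ball\text{ and }\|y-y_j\|<\rho_j.
\end{equation}
The slopes that these data allow at $g\in\Ball$ form the set
\[
\Gamma(g)=\{p\in Y^*:\|p\|\le1,\text{ and } p(z_j)\in I_j\text{ whenever }\|g-y_j\|<\rho_j\}.
\]
This set is convex and weak*-compact, and it contains $\partial f(g)$.

\begin{proposition}\label{core}
There is a term $C$ without $\Lop$ such that, whenever $g\in\Ball$, $v\in Y$ and $\hat g$ represents $(g,v)$,
\[
C\,\hat g=f(g)+\eps\,\{p(v):p\in\Gamma(g)\}.
\]
If the data depend computably on $n\in\N$, a single term with the extra argument $n$ serves for all $n$.
\end{proposition}

\begin{proof}
\emph{The penalty on slopes.} For $t\in\Ball$ and $u\in[0,1]$ put
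\[
\phi(t,u)=\sup_j\,\min\bigl(2^{-j},\ (\rho_j-\|t-y_j\|)_+,\ \dist(p_u(z_j),I_j)\bigr),\qquad\psi=\tfrac12\phi^2 .
\]
Both maps are computable, take values in $[0,1]$ and are $1$-Lipschitz in $t$. They vanish exactly when $p_u\in\Gamma(t)$.

Let $t,g\in\Ball$. Lebourg's theorem gives $z\in[t,g]$ and $p_u\in\partial f(z)$ with $f(g)-f(t)=p_u(g-t)$. As $\phi(z,u)=0$, we have $\phi(t,u)\le\|t-z\|\le\|g-t\|$. Hence
\begin{equation}\label{mv}
\min_u\bigl(f(t)+p_u(g-t)+\psi(t,u)\bigr)\le f(g)+\tfrac12\|g-t\|^2 .
\end{equation}

\emph{Three functions of real type.} Take $t_k,\bar t_k,w_k$ from Lemma~\ref{bands}, and let $w_\infty=\inf_kw_k$. The numbers $w_k\le2$ are non-increasing, and $\|t_j-t_k\|\le w_k$ for $j\ge k$. Put
\[
c_k(s,u)=f(t_k(s))-p_u(t_k(s))+\psi(t_k(s),u).
\]
Then $|c_j-c_k|\le3w_k$ for $j\ge k$. So the following intervals are non-empty:
\[
t(s,x)=\bigcap_k\,[t_k(s)(x),\bar t_k(s)(x)],\qquad c(s,u)=\bigcap_k\,[c_k(s,u)-3w_k(s),\ c_k(s,u)+3w_k(s)].
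\]
For $0<r\le1$, let $w(s,r)$ be the real number obtained by linear interpolation between the values $w_{k+1}(s)$ at $r=2^{-k}$, for $k\ge0$. Thus
\begin{equation}\label{w}
w_\infty(s)\le w(s,r)\le w_{k+1}(s)\quad\text{for }2^{-k-1}\le r\le2^{-k}.
\end{equation}
At $r=0$ let $w(s,0)$ be the interval $[0,w_\infty(s)]$. The map $w$ is computable also at $r=0$, since $w(s,r)\subseteq[0,w_{k+1}(s)]$ whenever $r<2^{-k}$.

The maps $t,c,w$ are computable and bounded by $|f(0)|+9$. By Lemma~\ref{values}(ii), they are given at real points by terms of real type, uniformly in the data.

\emph{The term.} Let $q$ be the projection of $\R^d$ onto $\Omega$, and put
\[
\osc(r)=\sup_{x\in\Omega}\ \sup_{x'\in[-1,1]^d}\bigl(\hat g(x)-\hat g(q(x+rx'))\bigr).
\]
By~\eqref{sup}, this term has standard part $\omega(g,r)$ and a compact infinitesimal part, and $\osc(0)=0+\eps0$. With $s,u,r$ ranging over $[0,1]$, define
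\begin{align*}
A(s)&=\inf_u\bigl(c(s,u)+\pair\,u\,\hat g\bigr), &
D(s)&=\max\Bigl(0,\ \sup_{x\in\Omega}|\hat g(x)-t(s,x)|\Bigr),\\
M(s)&=\sup_r\bigl(w(s,r)-2\osc(r)-r\bigr), &
E(s)&=\max\Bigl(0,\ \sup_r\bigl(w(s,r)-2\osc(r)\bigr)\Bigr),
\end{align*}
and
\[
H(s)=A(s)-D(s)*D(s)-E(s)*E(s)-7M(s),\qquad C\,\hat g=\sup_sH(s).
\]
At real values of the parameters, all standard and infinitesimal parts here are compact intervals. In particular, \eqref{sup} applies to each supremum.

\emph{An upper bound for $H$.} Fix $s$ and drop it from the notation. Since $t(s,x)\subseteq[t_k(x),t_k(x)+w_k]$, we have
\begin{equation}\label{D}
\|g-t_k\|\le D^-+w_k,\qquad 0\le D^-\le2 .
\end{equation}
It follows that $\|g-t_k\|^2\le(D^-)^2+6w_k$. From $c^+\le c_k+3w_k$ and~\eqref{mv} we get
\[
A^+\le f(g)+\tfrac12\|g-t_k\|^2+3w_k\le f(g)+\tfrac12(D^-)^2+6w_k
\]
for every $k$. By~\eqref{w}, $M^-\ge w_\infty-2\omega(g,r)-r$ for every $r>0$. Since $g$ is uniformly continuous, $M^-\ge w_\infty$. Letting $k\to\infty$, we obtain
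\begin{equation}\label{H}
H^+\le f(g)-\tfrac12(D^-)^2-(E^-)^2-w_\infty .
\end{equation}
Call $s$ \emph{optimal} if $D^-=E^-=w_\infty=0$. By~\eqref{H}, every other $s$ has $H(s)^+<f(g)$.

\emph{The value at an optimal $s$.} Here $t_k\to g$ uniformly, by~\eqref{D}. So
\[
t(s,x)=g(x),\qquad c(s,u)=f(g)-p_u(g)+\psi(g,u),\qquad w(s,0)=0
\]
are real numbers, and $A,D,E,M$ have real standard parts.

The expression minimised in $A$ is $f(g)+\psi(g,u)+\eps p_u(v)$. As $\Gamma(g)$ is non-empty, the minimum of its standard part is $f(g)$, and it is attained exactly when $p_u\in\Gamma(g)$. Hence
\[
A=f(g)+\eps\{p(v):p\in\Gamma(g)\}.
\]
Both $D$ and $E$ have standard part $0$ and a compact infinitesimal part, so $D*D=E*E=0+\eps0$. Finally, $E^-=0$ gives $w(s,r)\le2\omega(g,r)$ for all $r$. The supremum in $M$ is therefore attained only at $r=0$, where the expression equals $0+\eps0$. Thus $M=0+\eps0$ and $H(s)=A$.

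\emph{An optimal $s$ exists.} Take the $s$ given by Lemma~\ref{bands} for $g$. Then $w_\infty=0$ and $t(s,x)=g(x)$, so $D^-=0$. For $2^{-k-1}\le r\le2^{-k}$ we have
\[
w(s,r)\le w_{k+1}\le2\omega(g,2^{-k-1})\le2\omega(g,r),
\]
so $E^-=0$. The proposition now follows from~\eqref{sup} applied to $H$.
\end{proof}

\section{Completeness of the derivative operator}\label{s-main}

We first glue the local terms together. Enclosures of the derivative may be $\bot$ on an arbitrary effectively closed set, and no Lipschitz condition is assumed there. The terms of Sections~\ref{s-tools} and~\ref{s-core} apply $\hat g$ only under $\integ$ and $\sup$. By~\eqref{sup}, their values depend only on the values of $\hat g$ at real points. The same is then true of all the programs built below.

\begin{proposition}\label{glue}
Let $X=C(\R^d)$ with $d\ge1$. Let $F:X\to[-\frac12,\frac12]$ and $G:X\times X\to\IR$ be computable, with $G\sqsubseteq LF$. Then $F$ has a program $e$ with $G\sqsubseteq\ei{e}$.
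\end{proposition}

\begin{proof}
Let $W$ be a c.e.\ set of triples describing $G$. If $W$ is empty, Lemma~\ref{values}(i) suffices, so assume it is not. Let $U$ be the union of the first components of the triples in $W$. For $g\notin U$ we have $G(g,v)=\bot$ for all $v$.

\emph{Local terms.} Enumerate all $(a,N,\rho,K)$ for which some $(B(a',M,\rho'),B(b,M',\rho''),I)\in W$ satisfies
\[
N\ge M,M',\qquad\|a-a'\|_M+3\rho<\rho',\qquad K=1+|I|/\rho''.
\]
Write $(a_n,N_n,\rho_n,K_n)$ for the $n$-th of these, and put $\Delta_n(g)=\|g-a_n\|_{N_n}/\rho_n$. Then $U=\bigcup_n\{\Delta_n<1\}$.

By Lemma~\ref{lip}, $F$ is $K_n$-Lipschitz for $\|\cdot\|_{N_n}$ on $\{\Delta_n<3\}$. On this set it therefore factors through restriction to the cube $Q_n=[-N_n,N_n]^d$. The factor $f_n$ is defined on the open ball of radius $3\rho_n$ about $a_n$ in $C(Q_n)$. It is computable, since $f_n(h)=F(h\circ q_n)$, where $q_n$ is the projection onto $Q_n$. Restriction is linear, continuous and open, so $Lf_n(g|_{Q_n},v|_{Q_n})=LF(g,v)$ when $\Delta_n(g)<3$.

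Next enumerate all $(y,\sigma,z,I)$, with $y,z$ rational polynomials and $\sigma>0$ rational, for which some $(B(a',M,\rho'),B',I)\in W$ satisfies $\|y-a'\|_M+\sigma<\rho'$ and $z\in B'$. These quadruples have two properties.
\begin{enumerate}[label=(\alph*)]
\item If $h$ is in the domain of $f_n$ and $\|h-y\|_{N_n}<\sigma$, then $Lf_n(h,z)\subseteq I$. Indeed, the extension $y+(h-y)\circ q_n$ of $h$ lies in $B(a',M,\rho')$.
\item Let $g\in X$ and $p\in C(Q_n)^*$. Suppose that $p(z)\in I$ for every quadruple with $\|g-y\|_{N_n}<\sigma$. Then $p(v)\in G(g,v)$ for all $v$. Indeed, if $(B,B',I)\in W$ with $g\in B$ and $v\in B'$, there are such quadruples with this $I$ and with $z$ arbitrarily close to $v$.
\end{enumerate}
Identify $Q_n$ with $\Omega$ by an affine map, substitute $a_n+2\rho_ny$ for the argument of $f_n$, and divide its values by $2\rho_nK_n$. By (a), the rescaled data satisfy~\eqref{facts}. These affine changes are definable, and they act exactly on infinitesimal parts. Proposition~\ref{core} and (b) therefore give a term $C_n$, uniformly in $n$, such that
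\[
\St C_n=F(g)\quad\text{and}\quad\In C_n\subseteq G(g,v)\qquad\text{whenever }\Delta_n(g)\le2 .
\]
Here and below, terms are evaluated at a fixed representative of $(g,v)$.

\emph{The global term.} The obvious term for $\Delta_n$ has a real standard part and a compact infinitesimal part. So do
\[
\alpha_n=\max(0,\Delta_n-1),\qquad\beta_n=\max(0,1-\Delta_0,\dots,1-\Delta_{n-1}).
\]
In formulas about real numbers, these symbols denote the standard parts. Put
\[
F_n=\pr C_n-2\,\alpha_n*\alpha_n-\beta_n*\beta_n .
\]
By Lemma~\ref{values}(i), there are terms $b_n$, uniformly in $n$, and a term $e_0$, with
\[
\St b_n=F(g)+2^{-n}-\beta_{n+1}^2,\qquad\St e_0=F(g)-\sup_n2^{-n}(1-\Delta_n)_+ .
\]
Define $T_n$ by recursion on $n$, and then $e$, by
\[
T_n=\max\bigl(F_n,\ \min(b_n,\ \pr T_{n+1})\bigr),\qquad e=\max(e_0,T_0).
\]
None of $F_n,b_n,T_n,e_0$ has standard part $\bot$.

Call a dual $x$ \emph{good} if $\St x=F(g)$ and $\In x\subseteq G(g,v)$. Call it \emph{low} if $x^+<F(g)$. The maximum of a good dual and a dual that is good or low is good. Since $|F(g)|<1$, the map $\pr$ fixes good duals and sends low duals to low duals.

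If $\alpha_n=\beta_n=0$, then both squares in $F_n$ equal $0+\eps0$, and $F_n=C_n$ is good. Otherwise $F_n$ is low. To see this, note that $\St F_n=F(g)-2\alpha_n^2-\beta_n^2$ if $\Delta_n\le2$, while $F_n^+<-1$ if $\Delta_n>2$.

Suppose that $g\in U$, and let $n_0$ be least with $\Delta_{n_0}<1$. Then $F_{n_0}$ is good. For $n>n_0$ we have $\beta_n\ge1-\Delta_{n_0}>0$, so $F_n$ is low. Moreover $b_n$ is low for all large $n$, and for these $n$ so is $T_n$. By downward induction, $T_n$ is low for all $n>n_0$. Hence $T_{n_0}$ is good.

For $n<n_0$ we have $\beta_{n+1}=0$, so $\St b_n>F(g)$. If $T_{n+1}$ is good, then $\min(b_n,\pr T_{n+1})=T_{n+1}$, and $T_n$ is good too. Thus $T_0$ is good. As $e_0$ is low, $e$ is good.

Suppose that $g\notin U$. The recursion gives $T_n^+\le F(g)+2^{-n}$ and $T_n^+\le\max(F(g),T_{n+1}^+)$ for all $n$. Hence $T_0^+\le F(g)$. Since $\St e_0=F(g)$, we get $\St e=F(g)$. Since $G(g,v)=\bot$, nothing more is required.
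\end{proof}

\begin{theorem}[Completeness]\label{main}
Let $F:X\to\R$ be computable and polynomially bounded, and let $G:X\times X\to\IR$ be computable with $G\sqsubseteq LF$. Then $F$ has a program $e$ with
\[
G\sqsubseteq\ei{e}\sqsubseteq LF,
\]
and $\sem{e}$ takes the same value on all representatives of a given pair $(g,v)$. In Dual PCF with $\inv$, this holds for every computable $F$.
\end{theorem}

\begin{proof}
By Proposition~\ref{sound}, it is enough to obtain $G\sqsubseteq\ei{e}$.

\emph{Reduction to one argument.} Let $d=1+\max_id_i$. Define linear maps $J:X\to C(\R^d)$ and $R:C(\R^d)\to X$ by
\begin{align*}
(Jg)(x)&=\sum_{i=1}^m(1-|x_d-i|)_+\,g_i(x_1,\dots,x_{d_i}),\\
(Rh)_i(x_1,\dots,x_{d_i})&=h(x_1,\dots,x_{d_i},0,\dots,0,i).
\end{align*}
Then $RJ$ is the identity. The functional $F\circ R$ is computable, and it is polynomially bounded if $F$ is. Since $R$ is linear and continuous, $G(Rh,Rh')\sqsubseteq L(F\circ R)(h,h')$. The formula for $J$ is a term that sends representatives of $(g,v)$ to representatives of $(Jg,Jv)$. Composing this term with a suitable program for $F\circ R$ gives one for $F$. So we may assume $X=C(\R^d)$.

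\emph{Polynomial growth.} Let $|F(g)|\le K(1+\|g\|_N)^N$, and identify $[-N,N]^d$ with $\Omega$. We need a majorant whose computed derivative is a single number. For this we use the classical device of smoothing a norm by a strictly convex perturbation on the dual ball. Let $(z_j)_{j\ge0}$ be a computable dense sequence in $\Ball$, and put
\[
S=\sup_u\bigl(\pair\,u\,\hat g-\zeta(u)\bigr),\qquad\zeta(u)=\sum_j2^{-j-1}p_u(z_j)^2\in[0,1].
\]
The map $\zeta$ is definable at real type by Lemma~\ref{values}(ii). We have $\St S\ge\|g\|_N-1$. The map $p\mapsto p(g)-\sum_j2^{-j-1}p(z_j)^2$ is strictly concave on the unit ball of $Y^*$. So all maximisers $u$ give the same $p_u$, and $\In S$ is a real number.

Therefore $2K(2+S)^N$ is a program for a functional $\Lambda\ge\max(2,2|F|)$, and its computed derivative is real-valued. By Proposition~\ref{sound}, this derivative equals $L\Lambda$, and both $\Lambda$ and $L\Lambda$ are computable. Put
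\[
F_1=F/\Lambda,\qquad G_1=(G-F_1\,L\Lambda)/\Lambda .
\]
The difference quotients of $\Lambda$ converge to $L\Lambda$. Hence $LF_1=(LF-F_1\,L\Lambda)/\Lambda$, and $G_1\sqsubseteq LF_1$. Let $e_1$ be the program given by Proposition~\ref{glue} for $F_1$ and $G_1$. Then $e=2K(2+S)^N*e_1$ is a program for $F$, and
\[
\ei{e}=\Lambda\,\ei{e_1}+F_1\,L\Lambda\ \subseteq\ \Lambda\,G_1+F_1\,L\Lambda=G .
\]
The last equality holds because $F_1\,L\Lambda$ is a single number.

\emph{Arbitrary growth.} The map
\[
\vartheta(y)=\frac1{1-y}-\frac1{1+y}
\]
is an increasing diffeomorphism of $(-1,1)$ onto $\R$, and $\vartheta,\vartheta',\vartheta^{-1}$ are computable. Put $F_1=\vartheta^{-1}\circ F$ and $G_1=G/\vartheta'(F_1)$. By the mean value theorem, $LF_1=LF/\vartheta'(F_1)$, so $G_1\sqsubseteq LF_1$. As $F_1$ is bounded, it has a program $e_1$ with $G_1\sqsubseteq\ei{e_1}$. Then $e=\inv(1-e_1)-\inv(1+e_1)$ is a program for $F$. Both coefficients below are positive, so
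\[
\ei{e}=(1-F_1)^{-2}\,\ei{e_1}+(1+F_1)^{-2}\,\ei{e_1}=\vartheta'(F_1)\,\ei{e_1}\subseteq G.\qedhere
\]
\end{proof}

Taking $G=\bot$ and $G=LF$, and using Propositions~\ref{sound} and~\ref{growth} for necessity, we obtain the following.

\begin{corollary}\label{char}
Let $F:X\to\R$.
\begin{enumerate}[label=(\roman*)]
\item $F$ has a program if and only if it is computable and polynomially bounded.
\item $F$ has an exact program if and only if, in addition, $LF$ is computable.
\item In Dual PCF with $\inv$, both statements hold without the growth condition.
\end{enumerate}
\end{corollary}

Neither extra condition follows from the computability of $F$. The function $\exp$ has no program without $\inv$. Myhill's computable $C^1$ function with a non-computable derivative~\cite{Myhill} has no exact program, with or without $\inv$.

\section{Definability of computable functionals}\label{s-conj}

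The conjecture in~\cite[Section 9]{DEG} that all computable functionals are definable can be read at real types or at dual types. Corollary~\ref{char}(i) answers it at the types $\tau_X$. We now treat real types, and the dual types whose function arguments accept dual numbers.

By analogy with Kapron and Cook~\cite{KC}, the \emph{second-order polynomials} form the least class of maps $X\to[0,\infty)$ that contains the natural constants, is closed under sums and products, and contains $g\mapsto\|g\|_{P(g)}$ whenever it contains $P$.

Say that a closed term $e$ of type $(\delta^{d_1}\to\delta)\to\dots\to(\delta^{d_m}\to\delta)\to\delta$ \emph{defines} $F$ if $\St\sem{e}(\hat g)=F(g)$ whenever $\St\hat g_i(x)=g_i(\St x)$ for all $i$ and all tuples $x$ of duals with real standard parts.

\begin{theorem}\label{conj}
Let $F:X\to\R$.
\begin{enumerate}[label=(\roman*)]
\item If $F$ is computable, there is a closed term of Dual PCF, of type
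\[
(\pi^{d_1}\to\pi)\to\dots\to(\pi^{d_m}\to\pi)\to\pi,
\]
whose value is $F(g)$ on all arguments that agree with $g$ at real points. The term contains one occurrence of $\Lop$.
\item $F$ is defined by a term without $\Lop$ of type $(\delta^{d_1}\to\delta)\to\dots\to(\delta^{d_m}\to\delta)\to\delta$ if and only if $F$ is computable and $|F|$ is bounded by a second-order polynomial.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We obtain the unbounded map $\vartheta$ as a derivative of a bounded one. Let
\[
\Theta(y,z)=(1-y^2)\sin\frac{z\,\vartheta(y)}{1-y^2}\quad\text{for }|y|<1,\qquad\Theta(y,z)=0\quad\text{otherwise}.
\]
Since $|\Theta|\le(1-y^2)_+$, this map is bounded and computable on $\R^2$. It is smooth for $|y|<1$, with $\partial_z\Theta(y,0)=\vartheta(y)$. Let $G$ be its directional derivative where $|y|<1$, and $\bot$ elsewhere. Then $G$ is computable and $G\sqsubseteq L\Theta$.

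Theorem~\ref{main} gives a program $k:\delta\to\delta\to\delta$ such that $\Lop\,k\,y\,0\,0\,1=\vartheta(y)$ for $|y|<1$. Lemma~\ref{values}(ii) gives a term $e$ of real type, without $\Lop$, for the bounded functional $\vartheta^{-1}\circ F$. The required term is $\lambda\vec g.\ \Lop\,k\,(e\,\vec g)\,0\,0\,1$.

(ii) Suppose that $e$ defines $F$. Let $g_i^\flat$ send a tuple of duals whose standard parts form a compact box $I$ to $g_i[I]+\eps\bot$, and send any other tuple to bottom. The map $g\mapsto g^\flat$ is computable and $F(g)=\St\sem{e}(g^\flat)$, so $F$ is computable.

Let $\mathcal P$ be the class of second-order polynomials. The family $g\mapsto g_i^\flat$ is tame. Indeed, if one of its tame arguments has standard part $\bot$ at $g=0$, then so has the result. Otherwise the arguments have a common bound $P\in\mathcal P$, and the result is bounded by $\|g\|_{P(g)}$. Lemma~\ref{tame} now gives the bound on $|F|$.

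Conversely, let $F$ be computable with $|F|\le P$. Every second-order polynomial is computable. It is also defined by a term, by induction, because $\|g\|_{P(g)}$ is the standard part of
\[
\max_i\ \sup_{x\in[-1,1]^{d_i}}|\hat g_i(P*x)|.
\]
The functional $F/(1+P)$ is computable and bounded. It is defined by the term of Lemma~\ref{values}(i), applied to the arguments $\hat g_i$ composed with the cast from $\pi$ to $\delta$. Multiplying this term by $1+P$ gives a term that defines $F$.
\end{proof}

For example, $g\mapsto g(g(0))$ is definable at type $(\delta\to\delta)\to\delta$ but has no program of type $(\pi\to\delta)\to\delta$. The functional $g\mapsto\exp(g(0))$ is not definable without $\Lop$ at either type, but it is definable at type $(\pi\to\pi)\to\pi$.

\section{Conclusions and future work}

We have shown that the derivative operator of Dual PCF is complete as well as sound. For the functionals that have a program, computability is the only limit on the information about the derivative that dual numbers can deliver. A separate type of non-expansive dual values is not needed for this. The language does restrict growth, and one constant for the reciprocal removes that restriction.

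The terms constructed here are far from efficient, and it would be useful to identify classes of functionals whose exact programs can be evaluated in practice. We have not treated nested differentiation. For arguments of type $\delta\to\delta$ we have characterised only the definable values. By Remark~\ref{types}, a matching theory of derivatives at those types needs a notion of derivative other than $LF$ on the compact-open topology.

\end{document}
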